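\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{setting}[lemma]{Setting}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}\newcommand{\T}{\mathbb T}\newcommand{\1}{\mathbf 1}
\newcommand{\X}{\mathcal X}\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}
\allowdisplaybreaks
\title{The complexity of high-dimensional decoupled\\ forward-backward stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hutzenthaler and Nguyen showed that the solution path of a $d$-dimensional decoupled forward-backward stochastic differential equation with $C^2$ coefficients and $z$-independent driver can be computed to uniform accuracy $\eps$ at cost $\mathrm{poly}(d)\,\eps^{-2-\delta}$, for every $\delta>0$. We prove that under their assumptions the optimal cost has the exact order $\eps^{-2}\log(1/\eps)$, with a constant that is polynomial in $d$. If the drift, the driver, and the terminal condition are only Lipschitz continuous, then cost $\mathrm{poly}(d)\,\eps^{-2}\exp(C\sqrt{\log(1/\eps)})$ suffices. A lower bound for all randomized algorithms shows that this second bound is optimal up to the value of $C$.
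\end{abstract}

\tableofcontents

\section{Introduction}
Decoupled forward-backward stochastic differential equations (FBSDEs) of the form
\begin{equation}\label{fbsde}
X_t=\int_0^t\mu(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\qquad
Y_t=g(X_T)+\int_t^Tf(X_s,Y_s)\,ds-\int_t^TZ_s\cdot dW_s
\end{equation}
describe nonlinear pricing rules and represent solutions of semilinear parabolic PDEs \cite{PP}. The dimension $d$ of $X$ and of the Brownian motion $W$ is often large. One therefore wants to compute the path of $Y$ to accuracy $\eps$ at a cost that is polynomial in $d$ and grows as slowly as possible in $1/\eps$. Numerical methods for such equations are surveyed in \cite{CKSY}.

Multilevel Picard (MLP) approximations \cite{EHJK,HJKNW} compute one value of the PDE solution at polynomial cost. Hutzenthaler, Jentzen, Kruse, and Nguyen \cite{HJKN} combined them with Heinrich's multilevel method \cite{Hei} and computed the whole path of $Y$ at cost $\mathrm{poly}(d)\,\eps^{-2-\delta}$ when $X=W$ and $f$ is smooth. Hutzenthaler and Nguyen \cite{HN} obtained this cost for general $C^2$ coefficients, with the supremum over time inside the expectation. To our knowledge this is the best bound known for \eqref{fbsde}. Later work treats point values for gradient-dependent nonlinearities \cite{NNW,BDFJK}. For nested expectations of a fixed finite depth, Syed and Wang \cite{SW} reached cost $\eps^{-2}$ for smooth functions and $\eps^{-2-\delta}$ for Lipschitz functions; see also \cite{SWB}. Their constants and moment exponents depend on the depth, which is unbounded in \eqref{fbsde}.

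We improve the main theorem of \cite{HN} in three ways.
\begin{enumerate}[(i)]
\item We replace $\eps^{-2-\delta}$ by $\eps^{-2}\log(1/\eps)$. This is already the cost of approximating one Brownian path, so it is optimal.
\item We remove all differentiability assumptions on $\mu$, $f$, and $g$, and still obtain a cost below $\eps^{-2-\delta}$ for every $\delta>0$.
\item We prove a matching lower bound in this Lipschitz case. In particular, the bound in (i) fails for Lipschitz drivers, even with any power of the logarithm.
\end{enumerate}

Fix $T,c\in(0,\infty)$ and $p\in[2,\infty)$, and let $|\cdot|$ denote Euclidean and Frobenius norms. Let $d\in\N$ and $b\ge\max\{2,d\}$. Call a function \emph{$b$-smooth} if it is differentiable and its derivative is $b$-Lipschitz in operator norm. Let $\mathcal L(d,b)$ be the set of all $\mu\colon\R^d\to\R^d$, $\sigma\colon\R^d\to\R^{d\times d}$, $f\colon\R^d\times\R\to\R$, $g\colon\R^d\to\R$ such that $\sigma$ is $b$-smooth, $|\mu(0)|,|\sigma(0)|,|f(0,0)|,|g(0)|\le b$, and
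\begin{gather*}
|\mu(x)-\mu(y)|\le c|x-y|,\qquad |\sigma(x)-\sigma(y)|\le c|x-y|,\\
|g(x)-g(y)|\le b|x-y|,\qquad |f(x,v)-f(y,w)|\le b|x-y|+c|v-w|.
\end{gather*}
Let $\mathcal S(d,b)$ be the subset in which $\mu$, $f$, and $g$ are $b$-smooth too. The hypotheses under which the main theorem of \cite{HN} is proved place the data in $\mathcal S(d,b)$ with $b$ polynomial in $d$.\footnote{These are the hypotheses of \cite[Corollary 5.2]{HN}. The statement of \cite[Theorem 1.1]{HN} lets the Lipschitz constants of $\mu$ and $\sigma$ grow with $d$, but that corollary does not. The restriction is needed: $\mu(x)=d\cdot x$, $\sigma=\mathrm{Id}$, $f=0$, $g(x)=x_1$ give $Y_t=\int_0^te^{d(T-s)}\,dW^1_s$.}

An \emph{algorithm} may evaluate $\mu,\sigma,f,g$, and $W$ at adaptively chosen points, draw scalar uniform or normal random numbers, and perform arithmetic operations, comparisons, roundings, and evaluations of elementary functions. Its \emph{cost} is the worst-case number of these steps. Its output describes a function $\mathcal Y$ on $[0,T]$. For a class $\mathcal A$ of data, let $\mathfrak C(\eps,\mathcal A)$ be the least cost of an algorithm such that
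\[
\Bigl(\E\Bigl[\sup_{t\in[0,T]}|\mathcal Y_t-Y_t|^p\Bigr]\Bigr)^{1/p}\le\eps\qquad\text{for all data in }\mathcal A.
\]

\begin{theorem}\label{main}
There are $\gamma,\kappa,\eps_0>0$, depending only on $T,c,p$, such that the following holds for all $d\in\N$, $b\ge\max\{2,d\}$, and $\eps\in(0,\eps_0]$.
\begin{enumerate}[(i)]
\item For smooth data,
\[\kappa\,\eps^{-2}\log(1/\eps)\le\mathfrak C(\eps,\mathcal S(d,b))\le b^\gamma\eps^{-2}\log(1/\eps).\]
\item For Lipschitz data,
\[\mathfrak C(\eps,\mathcal L(d,b))\le b^\gamma\eps^{-2}\exp\bigl(\gamma\sqrt{\log(1/\eps)}\bigr).\]
\item If $d\ge(\log(1/\eps))^2$ and $b\ge(\log(1/\eps))^\gamma$, then
\[\mathfrak C(\eps,\mathcal L(d,b))\ge\eps^{-2}\exp\bigl(\kappa\sqrt{\log(1/\eps)}\bigr).\]
This holds even if only $Y_0$ is wanted, only evaluations of $g$ are counted, and $\mu,\sigma,g$ are $b$-smooth.
\end{enumerate}
\end{theorem}

In (iii), $b$ may be polylogarithmic in $1/\eps$. Hence no power of $b$ allows $o(\sqrt{\log(1/\eps)})$ in the exponent in (ii). The proofs give two further bounds. For smooth data and the error criterion $\sup_t(\E|\mathcal Y_t-Y_t|^p)^{1/p}$ used in \cite{HJKN}, cost $b^\gamma\eps^{-2}$ suffices. For the single value $Y_0$, (ii) also holds when $\sigma$ is only Lipschitz. We do not know whether the smoothness of $\sigma$ can be dropped for the whole path. The driver in our proof of (iii) depends on $x$ as well as on $y$.

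We outline the ideas. For (i) we make every MLP correction antithetic in two ways: in the nonlinearity, as is customary for nested expectations \cite{BHR,Gil,SW}, and in the forward scheme, following Giles and Szpruch \cite{GS}. The corrections become of second order, and this gain outweighs the loss that causes $\delta$. To pass from one point to a path, we replace the diffusion on each dyadic time interval $I$ by one Euler step. The resulting local approximations solve the heat equation in the Brownian variable. Their derivatives can thus be sampled with Gaussian weights, even when $\sigma$ is degenerate. The correction on $I$ then has size $|I|^{3/4}$ instead of $|I|^{1/2}$, which makes the work on all time scales summable.

For (ii) we run one MLP recursion whose values are entire curves, and we refine the curve together with the Picard level. This avoids the convergence in H\"older norms for which \cite{HJKN,HN} need smoothness. For (iii) we use a driver with kinks on $\ell$ scales. In time $T/k$ it improves the ratio between the size of a hidden parameter and its statistical visibility by a factor of order $\ell/k$. We repeat this $k$ times, with $k$ and $\ell$ both of order $\sqrt{\log(1/\eps)}$.

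Section~\ref{s2} treats the forward diffusion and Section~\ref{s3} the antithetic MLP approximations. Sections~\ref{s4} and~\ref{s5} construct the two algorithms. Section~\ref{s6} contains the lower bounds and the proof of Theorem~\ref{main}.

\section{Error estimates for approximations of the forward diffusion}\label{s2}
We first reduce the problem to computing the PDE solution along an Euler path. We then prove a version of the antithetic estimate of \cite{GS} with constants that are polynomial in $b$.

\begin{setting}\label{set}
Let $(\mu,\sigma,f,g)\in\mathcal L(d,b)$, let $m\ge5$ be an integer, and put $\wt x=b+|x|$. We write $\|\cdot\|_q$ for the $L^q(\P)$-norm, where $q\in[2,\infty)$ is arbitrary. The letter $C$ denotes constants that depend only on $T,c,p,q$. We write $A\lesssim A'$ if $A\le b^\gamma A'$ for some $\gamma$ depending only on $T,c,p,q,m$. Thus $\lesssim$ absorbs constants and powers of $d$.

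Let $\T_j=\{iT2^{-j}\colon 0\le i<2^j\}$ and $\pi_jt=\max(\T_j\cap[0,t])$. Fix $J\in\N$ and let $\bar X$ be the Euler approximation of $X$ with $2^J$ steps. Let $X^x$ solve the forward equation with initial value $x$.
\end{setting}

We use the following standard facts. The representation is the nonlinear Feynman--Kac formula \cite{PP}. The estimates follow from Gronwall's lemma and the Burkholder--Davis--Gundy inequality, whose constant does not depend on $d$. We have $Y_t=u(t,X_t)$, where $u(T,\cdot)=g$ and, for $0\le t\le s\le T$,
\begin{gather}
u(t,x)=\E\Bigl[u(s,X^x_{s-t})+\int_t^sf\bigl(X^x_{r-t},u(r,X^x_{r-t})\bigr)\,dr\Bigr],\label{fix}\\
|u(t,x)|\lesssim\wt x,\qquad |u(t,x)-u(s,y)|\lesssim|x-y|+\wt x|s-t|^{1/2},\label{ureg}\\
\bigl\|\sup\nolimits_r\wt{X^x_r}\bigr\|_q\le C\wt x,\qquad\|X^x_t-X^y_s\|_q\le C\bigl(|x-y|+\wt x|s-t|^{1/2}\bigr).\notag
\end{gather}
For the Euler scheme with step size $h$ started at $x$, the maximal error on the grid is at most $C\wt x\sqrt h$ in $L^q$.

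\begin{lemma}\label{red}
Assume Setting~\ref{set}. Then $\|\sup_t|X_t-X_{\pi_jt}|\|_q\lesssim\sqrt{(j+1)2^{-j}}$ for all $j\ge0$. Moreover, for any random variables $\hat y_r$, $r\in\T_J$, the step function $\mathcal Y_t=\hat y_{\pi_Jt}$ satisfies
\[
\Bigl\|\sup_t|\mathcal Y_t-Y_t|\Bigr\|_p\lesssim\Bigl\|\max_{r\in\T_J}|\hat y_r-u(r,\bar X_r)|\Bigr\|_p+\sqrt{(J+1)2^{-J}}.
\]
\end{lemma}
\begin{proof}
Let $\xi=\sup_t|X_t-X_{\pi_jt}|$ and $S=\sup_t\wt{X_t}$. The exponential martingale inequality and a union bound over $d$ coordinates and $2^j$ intervals give $\|\xi\1_{S\le R}\|_{2q}\lesssim R\sqrt{(j+1)2^{-j}}$. The first claim now follows from
\[
\|\xi\|_q\le\sum_{i\ge1}\|\xi\1_{S\le2^i}\|_{2q}\,\P(S>2^{i-1})^{1/(2q)}
\quad\text{and}\quad\P(S>R)^{1/(2q)}\le\|S\|_{4q}^2R^{-2}.
\]
The second follows from the first, \eqref{ureg}, and the Euler estimate.
\end{proof}

\begin{lemma}[Stability]\label{stab}
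Let $Nh\le T+1$. Let $(\xi_k)_{k\le N}$ be an adapted sequence in $\R^d$ with $\xi_{k+1}=\xi_k+\alpha_k+\beta_k$, where the $\beta_k$ are martingale differences. If $\|\alpha_k\|_q\le h(C\|\xi_k\|_q+\rho)$ and $\|\beta_k\|_q\le\sqrt h(C\|\xi_k\|_q+\rho)$, then $\max_k\|\xi_k\|_q\le C(\|\xi_0\|_q+\rho)$.
\end{lemma}
\begin{proof}
Burkholder's inequality in Hilbert space gives $\|\xi_k\|_q^2\le C(\|\xi_0\|_q^2+\rho^2+h\sum_{i<k}\|\xi_i\|_q^2)$. Apply the discrete Gronwall lemma.
\end{proof}

The next scheme is a derivative-free Milstein scheme (cf.\ \cite[Section 11.1]{KP}) without L\'evy areas. The finite-difference step $\sqrt{dh}$ makes its Lipschitz constant independent of $d$.

\begin{setting}\label{mil}
Assume Setting~\ref{set} with data in $\mathcal S(d,b)$. Let $\sigma_j$ be the columns of $\sigma$, and put
\[
H_{ij}(x)=D\sigma_j(x)\sigma_i(x),\qquad H^h_{ij}(x)=\frac{\sigma_j(x+\sqrt{dh}\,\sigma_i(x))-\sigma_j(x)}{\sqrt{dh}}.
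\]
For a matrix $Q$ write $H[Q]=\sum_{i,j}H_{ij}Q_{ij}$. One step of size $h$ with increment $w$ is the map
\[
x\mapsto x+\mu(x)h+\sigma(x)w+\tfrac12H^h(x)[ww^\top-h\,\mathrm{Id}].
\]
Let $B$ be a Brownian motion, $s\in[0,T]$, and $n\ge1$. Let $\X^+_{n,s}(x)$ and $\X^0_{n,s}(x)$ be the results of $m^n$ and $m^{n-1}$ equal steps on $[0,s]$, started at $x$ and driven by $B$. Define $\X^-_{n,s}$ like $\X^+_{n,s}$, but reverse the order of the $m$ increments inside each coarse step. For $n=0$ all three maps consist of one step. For $s=0$ they are the identity.
\end{setting}

\begin{lemma}\label{anti}
Assume Setting~\ref{mil} and let $\X$ be any of $\X^+_{n,s},\X^-_{n,s},\X^0_{n,s}$. Then
\begin{enumerate}[(i)]
\item $\|\wt{\X(x)}\|_q\le C\wt x$, \ $\|\X(x)-\X(y)\|_q\le C|x-y|$, and $\|\X(x)+\X(y)-2\X(\frac{x+y}2)\|_q\lesssim|x-y|^2$,
\item $\|\X(x)-x-\sigma(x)B_s\|_q\le C\wt xs$,
\item $\|\X(x)-X^x_s\|_q\lesssim\wt x(sm^{-n})^{1/2}$, where $X^x$ is driven by $B$, and
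\item $\|\X^+_{n,s}(x)+\X^-_{n,s}(x)-2\X^0_{n,s}(x)\|_q\lesssim\wt x^2sm^{-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $L$-Lipschitz, $b$-smooth function $\phi$ satisfies
\begin{equation}\label{three}
|\phi(x)+\phi(y)-2\phi(z)|\le L|x+y-2z|+b|x-y|^2.
\end{equation}
By definition, $|H^h|\le c|\sigma|$, and $\sqrt hH^h$ is $(2c+c^2\sqrt T)$-Lipschitz and $b^\gamma$-smooth. Also
\begin{equation}\label{H}
|H^h(x)-H(x)|\lesssim\wt x^2\sqrt h,\qquad|H(x)-H(y)|\lesssim\wt x|x-y|.
\end{equation}
For $w\sim N(0,h\,\mathrm{Id})$ and deterministic tensors $A$, Gaussian hypercontractivity gives $\|Aw\|_q\le C\sqrt h|A|$ and $\|A[ww^\top-h\,\mathrm{Id}]\|_q\le Ch|A|$.

Apply Lemma~\ref{stab} to the scheme with $\rho=Cb$, to its first difference with $\rho=0$, and, using \eqref{three}, to its second difference with $\rho\lesssim|x-y|^2$. This proves (i). Burkholder's inequality then shows that all iterates are within $C\wt x\sqrt s$ of $x$ in $L^q$. A second application of it gives (ii). These arguments apply to any number of steps.

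For $n=0$, (iii) follows from (ii), and (iv) is trivial. Let $n\ge1$ and $h=sm^{1-n}$. Consider $m$ fine steps from a point $z=z_0$, with increments $w_i$, partial sums $S_i$, and iterates $z_i$. By (ii),
\[
z_m=z+\mu(z)h+\sigma(z)S_m+\mathcal E,\qquad\|\mathcal E\|_q\le C\wt zh,\qquad|\E\mathcal E|\le C\wt zh^{3/2}.
\]
The same holds for one coarse step. By Lemma~\ref{stab}, each of the three schemes stays within $C\wt x\sqrt h$ of the Euler scheme with step $h$, at all coarse grid points. This proves (iii).

Next, (ii), Taylor's formula, and \eqref{H} give
\begin{gather*}
\|\sigma(z_i)-\sigma(z)-D\sigma(z)\sigma(z)S_i\|_q+|\E\mu(z_i)-\mu(z)|\lesssim\wt z^2h,\\
\|H^{h/m}(z_i)-H(z)\|_q\lesssim\wt z^2\sqrt h.
\end{gather*}
Put $Q=\frac12(S_mS_m^\top-h\,\mathrm{Id})$ and $A=\frac12\sum_{k<i}(w_kw_i^\top-w_iw_k^\top)$. Both are centered, and $\sum_i(S_{i-1}w_i^\top+\frac12w_iw_i^\top)=\frac12S_mS_m^\top+A$. Hence
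\[
z_m=z+\mu(z)h+\sigma(z)S_m+H(z)[Q+A]+\mathcal E',\quad\|\mathcal E'\|_q\lesssim\wt z^2h^{3/2},\quad|\E\mathcal E'|\lesssim\wt z^2h^2.
\]
Reversing the increments replaces $A$ by $-A$. The coarse step satisfies the same formula without $A$.

Let $z^+,z^-,z^0$ be the three schemes at a coarse grid point and let $\xi=z^++z^--2z^0$. In the next increment of $\xi$, the coefficients of $h$ and $S_m$ are at most $c|\xi|+b|z^+-z^-|^2$, by \eqref{three}. The terms
\[
(H(z^+)+H(z^-)-2H(z^0))[Q]+(H(z^+)-H(z^-))[A]
\]
form a martingale difference of $L^q$-norm $\lesssim\wt x^2h^{3/2}$, by \eqref{H} and $\|z^\pm-z^0\|_{2q}\le C\wt x\sqrt h$. Lemma~\ref{stab} with $\rho\lesssim\wt x^2h$ now proves (iv).
\end{proof}

\section{Error estimates for antithetic MLP approximations}\label{s3}
Here we construct MLP corrections $\Delta_n$ of cost $(m+3)^n$ and size $K^nm^{-n}$, where $K$ does not depend on $m$. The usual corrections have size $K^nm^{-n/2}$.

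\begin{setting}\label{mlp}
Assume Setting~\ref{mil}. For random fields $V,V'$ on $\R^d$ that are jointly independent of $B$, let
\begin{gather*}
\mathcal R_{n,s}V=\tfrac12V\circ\X^+_{n,s}+\tfrac12V\circ\X^-_{n,s}-V\circ\X^0_{n,s},\\
\mathcal P_{n,s}(V,V')=\mathcal R_{n,s}V+(V-V')\circ\X^0_{n,s}.
\end{gather*}
We define random fields $(U_n,U'_n,F_n,F'_n)$ on $[0,T]\times\R^d$ recursively, and write $U_n(t)=U_n(t,\cdot)$. Let $U_0=U'_0=F'_0=0$ and $F_0(t,x)=f(x,0)$. Given level $n$, take $m$ further copies of it, marked by superscripts $i=1,\dots,m$, a new Brownian motion $B$, and a uniform random variable $\mathfrak r\in[0,1]$, all independent. With $\mathfrak s=t+(T-t)\mathfrak r$, put
\begin{gather*}
\Delta_n(t)=\mathcal P_{n,T-t}(g,\1_{n\ge1}g)+(T-t)\,\mathcal P_{n,\mathfrak s-t}\bigl(F_n(\mathfrak s),F'_n(\mathfrak s)\bigr),\\
U'_{n+1}=\frac1m\sum_{i=1}^mU_n^i,\qquad U_{n+1}=U'_{n+1}+\Delta_n,\\
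F'_{n+1}=\frac1m\sum_{i=1}^mF_n^i,\qquad F_{n+1}(t,x)=f(x,U_{n+1}(t,x)).
\end{gather*}
Finally, for $k\in\{1,2\}$ let $\|V\|_{q,k}=\sup_x\wt x^{-k}\|V(x)\|_q$, and let
\[
[V]_{q,1}=\sup_{x\ne y}\frac{\|V(x)-V(y)\|_q}{|x-y|},\qquad[V]_{q,2}=\sup_{x\ne y}\frac{\|V(x)+V(y)-2V(\frac{x+y}2)\|_q}{|x-y|^2}.
\]
\end{setting}

We have $\|V(x)+V(y)-2V(z)\|_q\le[V]_{q,1}|x+y-2z|+[V]_{q,2}|x-y|^2$. Conditioning on $B$ and applying Lemma~\ref{anti} therefore gives
\begin{gather}
\|V\circ\X\|_{q,k}\le C\|V\|_{q,k},\quad[V\circ\X]_{q,1}\le C[V]_{q,1},\quad[V\circ\X]_{q,2}\le C[V]_{q,2}+b^\gamma[V]_{q,1},\label{comp}\\
\|\mathcal R_{n,s}V\|_{q,1}\lesssim m^{-n/2}[V]_{q,1},\qquad\|\mathcal R_{n,s}V\|_{q,2}\lesssim sm^{-n}([V]_{q,1}+[V]_{q,2}).\label{R}
\end{gather}
The maps $\X^+_{n,s}$, $\X^-_{n,s}$, and $\X^0_{n+1,s}$ have the same law. So if $V'_0=0$ and $\E V'_{l}=\E V_{l-1}$ for $l\ge1$, then
\begin{equation}\label{tel}
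\sum_{l=0}^n\E\,\mathcal P_{l,s}(V_l,V'_l)=\E\,V_n\circ\X^+_{n,s}.
\end{equation}

\begin{proposition}\label{prop}
Assume Setting~\ref{mlp}. There is $K\ge4$, depending only on $T,c,q$, such that for all $n\ge0$ and $t\in[0,T]$
\begin{enumerate}[(i)]
\item $\|U_n(t)-u(t)\|_{q,1}\lesssim2^nm^{-n/2}$,
\item $[V]_{q,1}+[V]_{q,2}\lesssim K^n$ for $V\in\{U_n(t),F_n(t),\Delta_n(t)\}$,
\item $\|\Delta_n(t)\|_{q,2}+\|F_n(t)-F'_n(t)\|_{q,2}\lesssim K^nm^{-n}$,
\item $\|\Delta_n(t,x)-\Delta_n(t,y)\|_q\lesssim K^nm^{-5n/8}(\wt x+\wt y)^2|x-y|^{3/4}$, and
\item evaluating $(U_n,U'_n,F_n,F'_n)$ or $\Delta_n$ at one point has cost $\lesssim(m+3)^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\lambda>0$ and $\phi\colon[0,T]\to[0,\infty]$ put $|\phi|_\lambda=\sup_te^{-\lambda(T-t)}\phi(t)$. Integration over $\mathfrak s$ gives
\begin{equation}\label{vol}
e^{-\lambda(T-t)}\|(T-t)\phi(\mathfrak s)\|_q\le C\lambda^{-1/q}|\phi|_\lambda.
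\end{equation}
Below, $\lambda$ depends only on $T,c,q,m$, so $e^{\lambda T}\lesssim1$.

(i) Let $E_n=\bigl|\|U_n(\cdot)-u(\cdot)\|_{q,1}\bigr|_\lambda$, $E_{-1}=0$, and $F(t,x)=f(x,u(t,x))$. For $n\ge1$ write $\mathcal P_{n,s}(F_n,F'_n)=\mathcal R_{n,s}F+\mathcal P_{n,s}(F_n-F,F'_n-F)$. By \eqref{ureg}, \eqref{comp}, \eqref{R}, and \eqref{vol},
\[
\bigl|\|\Delta_n(\cdot)\|_{q,1}\bigr|_\lambda\le b^\gamma m^{-n/2}+C\lambda^{-1/q}(E_n+E_{n-1}).
\]
This also holds for $n=0$. By \eqref{tel}, \eqref{fix}, and Lemma~\ref{anti}(iii), the bias $\E U_{n+1}-u$ obeys the same bound. Unrolling the recursion shows that $U_{n+1}$ is the sum over $l\le n$ of averages of $m^{n-l}$ independent copies of $\Delta_l$. The Marcinkiewicz--Zygmund inequality thus shows that $a_n=m^{n/2}E_n$ satisfies
\[
a_0\le b^\gamma,\qquad a_{n+1}\le b^\gamma(n+1)+Cm\lambda^{-1/q}\sum_{l=0}^na_l.
\]
Choose $\lambda$ with $Cm\lambda^{-1/q}\le\frac12$. Induction gives $a_n\le b^\gamma2^n$.

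(ii) For any random field $V$,
\[
[f(\cdot,V)]_{q,1}\le b+c[V]_{q,1},\qquad[f(\cdot,V)]_{q,2}\le c[V]_{q,2}+b(1+[V]_{2q,1}^2).
\]
Let $L^{q,k}_n=\max_{l\le n}\sup_t[U_l(t)]_{q,k}$. By \eqref{comp}, both $[\Delta_n(t)]_{q,1}$ and $L^{q,1}_{n+1}$ are at most $C(b+L_n^{q,1})$. Hence $L_n^{q,1}\lesssim C^n$ for every $q$. It follows that both $[\Delta_n(t)]_{q,2}$ and $L_{n+1}^{q,2}$ are at most $CL_n^{q,2}+b^\gamma C^n$. This proves (ii).

(iii) Let $n\ge1$. Expand $f(x,\cdot)$ around the mean $U'_n$ of the $U^i_{n-1}$. The linear terms cancel, so
\[
|F_n-F'_n|\le c|\Delta_{n-1}|+\frac bm\sum_i|U^i_{n-1}-U'_n|^2\le c|\Delta_{n-1}|+\frac bm\sum_i|U^i_{n-1}-u|^2.
\]
By (i) with exponent $2q$, we get $\|F_n(t)-F'_n(t)\|_{q,2}\le c\|\Delta_{n-1}(t)\|_{q,2}+b^\gamma4^nm^{-n}$. By \eqref{comp}, \eqref{R}, \eqref{vol}, and (ii), the numbers $D_n=\bigl|\|\Delta_n(\cdot)\|_{q,2}\bigr|_\lambda$ satisfy
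\[
D_0\lesssim1,\qquad D_n\le b^\gamma K^nm^{-n}+C\lambda^{-1/q}D_{n-1}.
\]
Choosing $\lambda$ with $C\lambda^{-1/q}\le1/m$ proves (iii).

(iv) Let $\rho=|x-y|>0$. If $\rho\ge m^{-n/2}$, use (iii). Otherwise let $\phi_i=\Delta_n(t,x+i(y-x))$ and $k=\lceil m^{-n/2}/\rho\rceil$. Summing second differences and using (ii) and (iii) gives
\[
\|\phi_1-\phi_0\|_q\le\tfrac1k\|\phi_k-\phi_0\|_q+2k\rho^2[\Delta_n(t)]_{q,2}\lesssim K^n\wt x^2m^{-n/2}\rho.
\]
Now use $\rho\le m^{-n/8}\rho^{3/4}$.

(v) One value of $\Delta_n$ needs $\lesssim m^n$ operations and three values of level $n$, all at the same time $\mathfrak s$ and with the same stored random numbers. So the cost of level $n$ satisfies $\mathcal C_{n+1}\le(m+3)\mathcal C_n+b^\gamma m^n$.
\end{proof}

\section{Approximation of solution paths for smooth coefficients}\label{s4}
In this section we compute $u$ at $N$ points of the Euler path, with maximal error $N^{-1/2}$, at a total cost of order $N$.

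\begin{setting}\label{est}
Assume Setting~\ref{mlp} and $p\ge16$. Take $K$ from Proposition~\ref{prop} for $q=p$. Fix $m$ so large that $Km^{-5/8}\le\frac12M^{-1/2}$, where $M=m+3$. Put $u(t,\cdot)=g$ for $t>T$. Call a vector $a$ \emph{estimable with size $\eta$} if there are random vectors $\Gamma_n$, $n\ge0$, which can be sampled at cost $\lesssim M^n$ and satisfy
\[
\sum_{n\ge0}\E\Gamma_n=a,\qquad\|\Gamma_n\|_p\lesssim\eta\,2^{-n}M^{-n/2}.
\]
\end{setting}

Given a real number $N>0$, average $\lfloor N(2M)^{-n}\rfloor$ independent copies of $\Gamma_n$, with empty averages equal to $0$, and sum over $n$. The error of the $n$-th average is at most $C\|\Gamma_n\|_p(N(2M)^{-n})^{-1/2}$, also when it is empty. So the resulting estimator $\hat a$, which does not use the value of $\eta$, satisfies
\begin{equation}\label{mc}
\|\hat a-a\|_p\lesssim\eta N^{-1/2}\qquad\text{at cost}\lesssim N.
\end{equation}
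Estimability passes to mixtures. Let $\zeta$ be random, let $\zeta$ and a weight $w(\zeta)$ be computable at cost $\lesssim1$, and let $a(\zeta)$ be estimable with size $\eta(\zeta)$. Then $\E[w(\zeta)a(\zeta)]$ is estimable with size $\|w(\zeta)\eta(\zeta)\|_p$, by means of $w(\zeta)\Gamma_n(\zeta)$.

\begin{lemma}[Defect of one Euler step]\label{defect}
Assume Setting~\ref{est}. Let $0\le t\le s\le T$ or $T\le t\le s\le2T$, let $\tau=s-t$, let $x,y,z\in\R^d$, and let $R=\wt x+\wt y+\wt z$. Then $u(t,x)-\E u(s,y+\sigma(z)B_\tau)$ is estimable with size
\[
R^3\bigl(|x-y|+|x-z|\sqrt\tau+\tau\bigr)^{3/4}.
\]
\end{lemma}
\begin{proof}
If $t\ge T$, take $\Gamma_0=g(x)-\frac12g(y+\sigma(z)B_\tau)-\frac12g(y-\sigma(z)B_\tau)$ and $\Gamma_n=0$ for $n\ge1$, and use \eqref{three}.

Otherwise let $\xi=y+\sigma(z)B_\tau$, let $\mathfrak s$ be uniform on $[t,s]$ and independent of everything else, and put
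\[
\Gamma_n=\mathcal P_{n,\tau}\bigl(U_n(s),U'_n(s)\bigr)(x)-(U_n-U'_n)(s,\xi)+\tau\,\mathcal P_{n,\mathfrak s-t}\bigl(F_n(\mathfrak s),F'_n(\mathfrak s)\bigr)(x).
\]
The same $B$ is used throughout. By \eqref{tel}, Proposition~\ref{prop}(i), Lemma~\ref{anti}(iii), and \eqref{fix}, the series $\sum_n\E\Gamma_n$ has the required value.

The first two terms of $\Gamma_n$ vanish for $n=0$. For $n\ge1$ they equal
\[
\mathcal R_{n,\tau}U_n(s)(x)+\bigl[\Delta_{n-1}(s,\X^0_{n,\tau}(x))-\Delta_{n-1}(s,\xi)\bigr].
\]
By \eqref{comp}, \eqref{R}, and Proposition~\ref{prop}(ii),(iii), the $\mathcal R$-term and the last term of $\Gamma_n$ have $L^p$-norm $\lesssim K^nm^{-n}R^2\tau$. Lemma~\ref{anti}(ii) gives
\[
\|\X^0_{n,\tau}(x)-\xi\|_{2p}\le C\bigl(|x-y|+|x-z|\sqrt\tau+R\tau\bigr).
\]
Bound the bracket by conditioning on $B$ and applying Proposition~\ref{prop}(iv) and H\"older's inequality. The choice of $m$ then gives the claim.
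\end{proof}

\begin{theorem}\label{smooth}
Assume Setting~\ref{est} and let $N=2^J$. At cost $\lesssim N$ one can compute $\hat y_r$, $r\in\T_J$, such that $\|\max_r|\hat y_r-u(r,\bar X_r)|\|_p\lesssim N^{-1/2}$.
\end{theorem}
\begin{proof}
\emph{Step 1: Local approximations.}
Consider the dyadic intervals $I=[t_I,t_I+|I|]\subseteq[0,T]$ of generations $j=0,\dots,J$, so that $|I|=T2^{-j}$. Let $I'$ be the parent of $I$. For the root $I=[0,T]$, all terms that involve $I'$ are omitted. Put $x_I=\bar X_{t_I}$, $w_I=W_{t_I}$, $s_I=t_I+2|I|$, and
\[
\omega_I=\wt{x_I}+\wt{x_{I'}}+\frac{\sup_{t\in I}|W_t-w_I|+|x_I-x_{I'}|}{|I|^{1/2}}+\frac{|x_I-x_{I'}-\sigma(x_{I'})(w_I-w_{I'})|}{|I|}.
\]
As in Lemma~\ref{anti}(ii), $\|\omega_I\|_q\lesssim1$ for every $q$. Let $\omega_j$ be the maximum of $\omega_I$ over generations at most $j$. Then
\begin{equation}\label{om}
\|\omega_j^{11}\|_p\lesssim2^{j/p}\le2^{j/16}.
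\end{equation}

From now on we condition on $W$. All sampling is independent of $W$. With $\zeta\sim N(0,\mathrm{Id})$, define for $t\le s_I$ and $w\in\R^d$
\[
v_I(t,w)=\E\,u\bigl(s_I,\,x_I+\sigma(x_I)(w-w_I+\sqrt{s_I-t}\,\zeta)\bigr),\qquad D_I=v_I-v_{I'}.
\]
Note that $s_I<s_{I'}$. For $t<s_I$ these functions are smooth and solve $\partial_tv=-\frac12\operatorname{tr}\nabla^2v$, where $\nabla$ acts on $w$. Let $a_I=v_I(t_I,w_I)$ and $z_I=\nabla v_I(t_I,w_I)$. Define $\alpha_I\in\R$ and $\beta_I\in\R^d$ by
\begin{equation}\label{rec}
a_I=a_{I'}+z_{I'}\cdot(w_I-w_{I'})+\alpha_I,\qquad z_I=z_{I'}+|I|^{-1/2}\beta_I.
\end{equation}

\emph{Step 2: Derivatives of $D_G$.}
Let $G$ be a dyadic interval of generation at most $j$. If $G$ is not the root, then $D_G(s_G,w)$ is the quantity in Lemma~\ref{defect} with $t=s_G$, $s=s_{G'}$, and
\[
x=x_G+\sigma(x_G)(w-w_G),\qquad z=x_{G'},\qquad y=z+\sigma(z)(w-w_{G'}).
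\]
The lemma applies, because $s_G\ge T$ if $T\in G'$, and $s_{G'}\le T$ otherwise. With $\varrho=\omega_j(1+|w-w_G|/|G|^{1/2})$ we have $|x-y|\lesssim\varrho|G|$, $|x-z|\lesssim\varrho|G|^{1/2}$, $R\lesssim\varrho$, and $\tau\le2|G|$. So $D_G(s_G,w)$ is estimable with size $\varrho^4|G|^{3/4}$. This also holds for the root, where $D_G(s_G,w)=g(\sigma(0)w)$.

For $t\in G$ we have $|G|\le s_G-t\le2|G|$. Gaussian integration by parts gives
\[
\nabla^\nu D_G(t,w)=(s_G-t)^{-\nu/2}\,\E\bigl[\mathrm{He}_\nu(\zeta)\,D_G(s_G,w+\sqrt{s_G-t}\,\zeta)\bigr],
\]
where $\mathrm{He}_\nu$ is the Hermite tensor of order $\nu$. This is a mixture. Hence, for $0\le\nu\le3$, $t\in G$, and $|w-w_G|\le\omega_j|G|^{1/2}$,
\begin{equation}\label{der}
\nabla^\nu D_G(t,w)\text{ is estimable with size }\omega_j^8|G|^{3/4-\nu/2}.
\end{equation}

\emph{Step 3: The corrections.}
Let $I$ be of generation $j$ and let $\delta=w_I-w_{I'}$, so that $|\delta|\le\omega_j(2|I|)^{1/2}$. Since $v_I=\sum_{G\supseteq I}D_G$, Taylor's formula and the heat equation give
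\begin{align*}
\alpha_I={}&D_I(t_I,w_I)+\sum_{G\supsetneq I}\Bigl[\int_0^1(1-\theta)\nabla^2D_G(t_{I'},w_{I'}+\theta\delta)(\delta,\delta)\,d\theta\\
&\hspace{6cm}-\frac12\int_{t_{I'}}^{t_I}\operatorname{tr}\nabla^2D_G(t,w_I)\,dt\Bigr],\\
\frac{\beta_I}{|I|^{1/2}}={}&\nabla D_I(t_I,w_I)+\sum_{G\supsetneq I}\Bigl[\int_0^1\nabla^2D_G(t_{I'},w_{I'}+\theta\delta)\delta\,d\theta\\
&\hspace{6cm}-\frac12\int_{t_{I'}}^{t_I}\nabla\operatorname{tr}\nabla^2D_G(t,w_I)\,dt\Bigr].
\end{align*}
The integrals are mixtures, and \eqref{der} applies at every point that occurs. So $\alpha_I$ and $\beta_I$ are sums of $2j+1$ estimable terms, whose sizes add up to
\[
\lesssim\omega_j^{10}\sum_{G\supseteq I}\bigl(|I||G|^{-1/4}+|I|^{3/2}|G|^{-3/4}\bigr)\lesssim\omega_j^{10}2^{-3j/4}.
\]

\emph{Step 4: The algorithm.}
Estimate each of these terms by \eqref{mc} with $N_j=N2^{-9j/8}$ in place of $N$. This gives $\hat\alpha_I$ and $\hat\beta_I$, which are simply set to zero when $N_j<1$. Insert them in \eqref{rec} to get $\hat a_I$, and output $\hat y_{t_I}=\hat a_I$ for $I$ of generation $J$. The cost is $\lesssim N+\sum_j2^j(j+1)N_j\lesssim N$.

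Solving \eqref{rec} gives $a_I=\sum_{G\supseteq I}(\alpha_G+|G|^{-1/2}\beta_G\cdot(w_I-w_G))$, and likewise for $\hat a_I$. Therefore
\[
\max_I|\hat a_I-a_I|\le\sum_{j=0}^J\omega_j\max_{|G|=T2^{-j}}\bigl(|\hat\alpha_G-\alpha_G|+|\hat\beta_G-\beta_G|\bigr).
\]
Given $W$, the $j$-th summand has $L^p$-norm $\lesssim\omega_j^{11}2^{j/p}2^{-3j/4}N_j^{-1/2}\le\omega_j^{11}2^{-j/8}N^{-1/2}$. By \eqref{om}, the sum has unconditional $L^p$-norm $\lesssim N^{-1/2}$. Finally, \eqref{ureg} gives $|a_I-u(t_I,x_I)|\lesssim\wt{x_I}N^{-1/2}$ in generation $J$, and $\|\max_I\wt{x_I}\|_p\lesssim1$.
\end{proof}

Since $\sup_t\|Y_t-u(\pi_Jt,\bar X_{\pi_Jt})\|_p\lesssim N^{-1/2}$, the logarithm disappears when the supremum over time is taken outside the expectation.

\section{Approximation of solution paths for Lipschitz coefficients}\label{s5}
We now compute $u$ along a given curve without differentiating $\mu$, $f$, or $g$. Lemma~\ref{flow} transports $2^l$ points of the curve at almost the cost of transporting one. Theorem~\ref{lip} uses it in a curve-valued MLP recursion, in the spirit of multilevel parametric integration \cite{Hei}. Exponential waiting times were used for nested simulation of PDEs in \cite{War}; here their rate grows with the accuracy.

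\begin{setting}\label{curve}
Assume Setting~\ref{set}. Let $x_r\in\R^d$, $r\in\T_J$, and $\omega>0$ be deterministic with $\wt{x_r}\le\omega$ and $|x_r-x_{\pi_lr}|\le\omega2^{-l/2}$ for $0\le l\le J$. Put $\mu_r=(T-r)\mu$ and $\sigma_r=\sqrt{T-r}\,\sigma$. For a Brownian motion $B$ and $s\in[0,1]$ let
\[
\chi_r(s)=x_r+\int_0^s\mu_r(\chi_r(v))\,dv+\int_0^s\sigma_r(\chi_r(v))\,dB_v,\qquad y_r(s)=u\bigl(r+s(T-r),\chi_r(s)\bigr).
\]
\end{setting}

Then $y_r(0)=u(r,x_r)$. Brownian scaling, \eqref{fix}, \eqref{ureg}, and Gronwall's lemma give
\begin{gather}
y_r(s)=\E\Bigl[g(\chi_r(1))+(T-r)\int_s^1f(\chi_r(v),y_r(v))\,dv\Bigm|B|_{[0,s]}\Bigr],\label{par}\\
\|\chi_r(s)-\chi_{\pi_lr}(s)\|_2+\|y_r(s)-y_{\pi_lr}(s)\|_2\lesssim\omega2^{-l/2}.\label{hol}
\end{gather}

\begin{lemma}\label{flow}
Assume Setting~\ref{curve} and let $l\le J$. There are processes $\chi^l_r$, $r\in\T_l$, with
\[
\sup_{s\in[0,1]}\|\chi^l_r(s)-\chi_r(s)\|_2\lesssim(l+1)\omega^22^{-l/2}.
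\]
For any given $s$, the family $(\chi_r^l(s))_{r\in\T_l}$ can be computed at cost $\lesssim(l+1)^22^l$ from independent random numbers and the values of $B$ on $\mathbb S=\{i2^{-l}\colon0\le i\le2^l\}$.
\end{lemma}
\begin{proof}
Let $h=2^{-l}$, and write $\lfloor v\rfloor_\tau=\tau\lfloor v/\tau\rfloor$. It suffices to treat $s\in\mathbb S$ and to round other times down. Let $\chi_0^l$ be the Euler scheme with step $h$. For $r\in\T_j\setminus\T_{j-1}$ with $1\le j\le l$, let $r'=\pi_{j-1}r$ and $\tau=2^{j-l}$. We call $r',r'',\dots,0$ the ancestors of $r$; their levels $j$ strictly decrease. Define recursively $\chi^l_r=\chi^l_{r'}+\delta_r$, where
\begin{gather*}
\delta_r(s)=x_r-x_{r'}+\tau\sum_{0\le i<\lfloor s/\tau\rfloor}a_r(\mathfrak v_{r,i})+\int_0^sA_r(\lfloor v\rfloor_\tau)\,dB_v,\\
a_r=\mu_r(\chi^l_r)-\mu_{r'}(\chi^l_{r'}),\qquad A_r=\sigma_r(\chi^l_r)-\sigma_{r'}(\chi^l_{r'}).
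\end{gather*}
The $\mathfrak v_{r,i}$ are independent and uniform on $\mathbb S\cap[i\tau,(i+1)\tau)$. Store $\delta_r$ and $A_r$ at the multiples of $\tau$. Then one value of $\chi_r^l$ costs $\lesssim l+1$. Level $j$ has at most $2^j$ points with $2^{l-j}$ steps each, which gives the cost bound.

We have $|a_r|+|A_r|\le C|\delta_r|+C2^{-j/2}\wt{\chi^l_{r'}}$. Put $k_r=\omega+\max_s\|\wt{\chi^l_r(s)}\|_4$. Then
\[
\|\delta_r(s)\|_4\le C\bigl(\|\delta_r(\lfloor s\rfloor_\tau)\|_4+2^{-j/2}k_{r'}\bigr).
\]
Moreover, $\mathfrak v_{r,i}$ is independent of the values of $a_r$ before time $(i+1)\tau$. So Lemma~\ref{stab} yields $\|\delta_r(s)\|_4\le C2^{-j/2}k_{r'}$, and hence $k_r\le(1+C2^{-j/2})k_{r'}$. The product of these factors converges. Therefore
\begin{equation}\label{ap}
k_r\le C\omega,\qquad\|\delta_r(s)\|_4+\|a_r(s)\|_4+\|A_r(s)\|_4\le C\omega2^{-j/2}.
\end{equation}
The step size of each ancestor divides $\tau$. Applying \eqref{ap} to $r$ and to its ancestors gives
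\[
\|\delta_r(s)-\delta_r(\lfloor s\rfloor_\tau)\|_4\le C\omega2^{-j/2}\sqrt\tau,\qquad\|\chi^l_{r'}(s)-\chi^l_{r'}(\lfloor s\rfloor_\tau)\|_4\le C\omega\sqrt\tau.
\]
The smoothness of $\sigma$ enters only through the inequality
\[
|\sigma(x+\delta)-\sigma(x)-\sigma(y+\delta')+\sigma(y)|\le c|\delta-\delta'|+b|\delta||x-y|.
\]
Together with $|\sqrt{T-r}-\sqrt{T-r'}|\le C2^{-j/2}$, it gives
\[
\|A_r(s)-A_r(\lfloor s\rfloor_\tau)\|_2\lesssim\omega^22^{-j/2}\sqrt\tau=\omega^22^{-l/2}.
\]
The drift errors $\tau a_r(\mathfrak v_{r,i})-\int_{i\tau}^{(i+1)\tau}a_r(\lfloor v\rfloor_h)\,dv$ are martingale differences in $i$, given $B$ and the random numbers of the ancestors. By \eqref{ap}, their partial sums, and the integral over an incomplete last step, have $L^2$-norm at most $C\omega2^{-j/2}\sqrt\tau$. Thus
\[
\Bigl\|\delta_r(s)-(x_r-x_{r'})-\int_0^sa_r(\lfloor v\rfloor_h)\,dv-\int_0^sA_r(\lfloor v\rfloor_h)\,dB_v\Bigr\|_2\lesssim\omega^22^{-l/2}.
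\]
Sum over $r$ and its ancestors. The coefficients telescope, so $\chi_r^l$ satisfies the integrated Euler equation for $\chi_r$ with step $h$, up to an error $\lesssim l\omega^22^{-l/2}$ in $L^2$. Gronwall's lemma and the Euler estimate finish the proof.
\end{proof}

\begin{theorem}\label{lip}
Assume Setting~\ref{set}. At cost $\lesssim e^{C\sqrt J}2^J$ one can compute $\hat y_r$, $r\in\T_J$, such that $\|\max_r|\hat y_r-u(r,\bar X_r)|\|_p\lesssim e^{C\sqrt J}2^{-J/2}$.
\end{theorem}
\begin{proof}
First assume Setting~\ref{curve}. Choose $k\in\N$ with $\lambda=2^k\in(\sqrt J,2\sqrt J]$. For $n\le J$ we define a random function $V_n(s,B)$ of $r\in\T_J$ that approximates $y_r(s)$. It depends on $r$ only through $\pi_nr$, and on $B$ only through its values at $s$ and at the multiples of $2^{-n}$ below $s$.

Let $V_n=0$ for $n<k$. For $n\ge k$, let $V_n(s,B)$ be the sum over $l=0,\dots,n-k$ of the averages of $2^{n-k-l}$ copies of $\Theta_l-\Theta_{l-1}$, all independent given $B$. One copy is generated as follows. Continue $B|_{[0,s]}$ by an independent Brownian motion to get $B'$. Let $\mathfrak s-s$ be independent and exponential with rate $\lambda$. Put $\Theta_{-1}=0$ and, for $i\in\{l-1,l\}\setminus\{-1\}$ and $r\in\T_i$,
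\[
\Theta_i(r)=g(\chi^i_r(1))+\1_{\mathfrak s<1}\frac{e^{\lambda(\mathfrak s-s)}}\lambda(T-r)\,f\bigl(\chi^i_r(\mathfrak s),V_i(\mathfrak s,B')(r)\bigr).
\]
Here $\chi^i$ is driven by $B'$. For other $r$ put $\Theta_i(r)=\Theta_i(\pi_ir)$.

Define $\Theta(r)$, $r\in\T_J$, by the same formula with the exact processes $\chi_r$ and $y_r$ driven by $B'$. By \eqref{par}, $\E[\Theta(r)\mid B]=y_r(s)$. Let $e_n=\sup_{s,r}e^{\lambda s}\|V_n(s,B)(r)-y_r(s)\|_2$. By Lemma~\ref{flow} and \eqref{hol}, there is $A\lesssim e^\lambda(J+1)\omega^2$ such that
\[
e^{\lambda s}\|\Theta_l(r)-\Theta(r)\|_2\le\eta_l:=A2^{-l/2}+cT\lambda^{-1}e_l\quad(l\ge0),\qquad e^{\lambda s}\|\Theta(r)\|_2\le\eta_{-1}:=A.
\]
For $n\ge k$, the conditional mean of $V_n$ given $B$ is that of $\Theta_{n-k}$. Adding the squared bias and the conditional variances gives
\begin{align*}
2^ne_n^2&\le2^n\eta_{n-k}^2+\lambda\sum_{l=0}^{n-k}2^l(\eta_l+\eta_{l-1})^2\le7\lambda\sum_{l=-1}^{n-k}2^l\eta_l^2\\
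&\le14\lambda(J+1)A^2+\frac{14c^2T^2}\lambda\sum_{l=0}^{n-1}2^le_l^2.
\end{align*}
The last bound also holds for $n<k$, where $e_n\le A$. The cost $\mathcal C_n$ of computing $V_n$ on $\T_n$ satisfies
\[
2^{-n}\mathcal C_n\le b^\gamma(J+1)^3+\frac2\lambda\sum_{l=0}^{n-1}2^{-l}\mathcal C_l.
\]
Since $\lambda+J/\lambda\le3\sqrt J$, the discrete Gronwall lemma gives $e_J\lesssim\omega^2e^{C\sqrt J}2^{-J/2}$ and $\mathcal C_J\lesssim e^{C\sqrt J}2^J$.

Let $Q$ be the least odd integer with $Q\ge J+2p$. Let $\hat y_r$ be the median of $Q$ independent copies of $V_J(0,B)(r)$. Chebyshev's inequality and a union bound give, for $\theta\ge1$,
\[
\P\bigl(\max\nolimits_r|\hat y_r-u(r,x_r)|>\theta e_J\bigr)\le2^J2^Q\theta^{-Q}\le(4/\theta)^Q.
\]
So this maximum has $L^p$-norm at most $8e_J$.

The algorithm does not use the value of $\omega$. Apply it, conditionally on $W$, with $x_r=\bar X_r$ and
\[
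\omega=\max_r\wt{\bar X_r}+\sum_{l=0}^J2^{l/2}\max_r|\bar X_r-\bar X_{\pi_lr}|.
\]
Lemma~\ref{red} and the Euler estimate give $\|\omega\|_{2p}\lesssim(J+1)^{3/2}$, which proves the theorem.
\end{proof}

If only $Y_0$ is wanted, replace every $\T_l$ by $\{0\}$. Lemma~\ref{flow} then reduces to the Euler estimate, so $\sigma$ need only be Lipschitz.

\section{Lower bounds and proof of the main theorem}\label{s6}
We prove Theorem~\ref{main}(iii) by the classical reduction to a test between two priors. Lemma~\ref{info} bounds the information that the leaves of a randomly labelled tree carry about its root. Proposition~\ref{low} encodes this tree in an FBSDE.

\begin{setting}\label{tree}
Let $k,\ell,D\in\N$, $\varsigma\in(0,1]$, and $\mathbb I=[-\frac13,\frac13]$. Let $\nu$ be the law of $\theta=\sum_{i=1}^\ell4^{-i}e_i$, where the digits $e_i$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. On the support $\mathcal K\subset\mathbb I$ of $\nu$ define
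\[
\xi_i=2|e_i|-1,\qquad\phi=\sum_{i=1}^\ell4^{-i}\xi_i,\qquad\psi=\sum_{i=1}^\ell4^{i-\ell}\xi_i,\qquad\nu_\vartheta=(1+\vartheta\psi)\nu\quad(\vartheta\in\mathbb I).
\]
Consider the tree of words of length at most $k+1$ over the alphabet $\{-1,1\}^D$. Write $v'$ for the parent of $v$. The root has a deterministic label $\theta_\emptyset\in\{0,\frac13\}$. The other labels are drawn generation by generation, independently given the earlier generations. If $1\le|v|\le k$, then $\theta_v$ has law $\nu_{\theta_{v'}}$. If $v$ is a leaf, then $\theta_v\in\{-1,1\}$ has mean $\varsigma\theta_{v'}$.
\end{setting}

Two digit sequences that first differ at place $i$ give points at distance at least $4^{-i}/3$. Hence the digits are determined by $\theta$, and $\phi$ is $8$-Lipschitz on $\mathcal K$. Also $|\phi|\le\frac13$ and $|\psi|\le\frac43$. Under $\nu$ the $\xi_i$ are independent uniform signs, and they are even functions of $\theta$. So $\nu_\vartheta$ is a probability measure with density in $[\frac59,\frac{13}9]$, and
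\begin{equation}\label{mom}
\int\theta\,\nu_\vartheta(d\theta)=0,\qquad\int\phi\,d\nu_\vartheta=\ell4^{-\ell}\vartheta.
\end{equation}
Thus each generation multiplies the signal by $\ell4^{-\ell}$. The next lemma shows that it multiplies the information by at most $C_016^{-\ell}$, with no factor $\ell^2$.

\begin{lemma}\label{info}
Assume Setting~\ref{tree}. Let a deterministic adaptive algorithm read at most $n$ leaf labels. Let $P_0$ and $P_{1/3}$ be the laws of its transcript for the two root labels. There is an absolute constant $C_0\ge1$ such that their Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(P_0\,\|\,P_{1/3})\le(C_016^{-\ell})^k\varsigma^2n.
\]
\end{lemma}
\begin{proof}
In this proof $C$ is an absolute constant and expectations refer to $\theta_\emptyset=0$. The probability of a possible transcript is the probability that the leaves in it have the listed labels. For such a transcript and a non-leaf vertex $v$, let $L_v(\vartheta)$ be the probability that the listed leaves below $v$ have the listed labels when the subtree is grown from $\theta_v=\vartheta\in\mathbb I$. Then
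\[
L_v(\vartheta)=L_v(0)\prod_{w\colon w'=v}(1+\vartheta S_w).
\]
Here $S_w=\int\psi L_w\,d\nu/\int L_w\,d\nu$ if $w$ is not a leaf, $S_w=\varsigma\theta_w$ if $w$ is a leaf that was read, and $S_w=0$ otherwise. In all cases $|S_w|\le\frac43$. Put $Q_v=\sum_{w'=v}S_w^2$. We claim that
\begin{equation}\label{contr}
\E S_v^2\le C_016^{-\ell}\,\E Q_v\qquad\text{for }1\le|v|\le k.
\end{equation}

Fix $v$. Write $L=L_v$, $\mathfrak l=\log L$, and $A(\vartheta)=(Q_v+\mathfrak l'(\vartheta)^2)^{1/2}$. The product formula gives $|\mathfrak l''|\le4Q_v$ on $\mathbb I$. If $\eta>0$ and $\theta\pm\eta\in\mathbb I$, then
\begin{equation}\label{sec}
|L(\theta+\eta)-2L(\theta)+L(\theta-\eta)|\le C\sum_{\vartheta\in\{\theta,\theta\pm\eta\}}L(\vartheta)\min\{1,\eta^2A(\vartheta)^2\}.
\end{equation}
This is clear if $\eta A\ge1$ at all three points. Otherwise $\eta A(\vartheta)<1$ at one of them. On $[\theta-\eta,\theta+\eta]$ we then have $|\mathfrak l'|\le A(\vartheta)+8\eta Q_v\le9A(\vartheta)$. Hence $L\le e^{18}L(\vartheta)$ and $|L''|\le85e^{18}L(\vartheta)A(\vartheta)^2$ there, which gives \eqref{sec}.

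Given all digits but the $i$-th, the $\nu$-mean of $\xi_iL$ is one quarter of a second difference of $L$ with $\eta=4^{-i}$. So \eqref{sec} and the summation of two geometric series yield
\[
\Bigl|\int\psi L\,d\nu\Bigr|\le C4^{-\ell}\int\sum_{i=1}^\ell\min\{4^i,4^{-i}A^2\}\,L\,d\nu\le C4^{-\ell}\int AL\,d\nu.
\]
Given the transcript and $\theta_{v'}$, the law of $\theta_v$ is proportional to $L\,\nu_{\theta_{v'}}$. It is therefore at least $\frac5{13}L\nu/\int L\,d\nu$. By Jensen's inequality,
\[
\E S_v^2\le C16^{-\ell}\,\E A(\theta_v)^2=C16^{-\ell}\bigl(\E Q_v+\E\,\mathfrak l'(\theta_v)^2\bigr).
\]
Given $\theta_{v'}$ and $\theta_v=\vartheta$, the probability of a transcript is $L(\vartheta)$ times a factor that does not depend on $\vartheta$. These finitely many probabilities add up to $1$ for every $\vartheta\in\mathbb I$. Differentiating twice gives $\E\,\mathfrak l'(\theta_v)^2=-\E\,\mathfrak l''(\theta_v)\le4\E Q_v$. This proves \eqref{contr}.

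Summing \eqref{contr} over each generation gives $\E Q_\emptyset\le(C_016^{-\ell})^k\varsigma^2n$. At the root, differentiating once gives $\E\,\mathfrak l'(0)=0$. So Taylor's formula yields $\mathrm{KL}(P_0\|P_{1/3})=\E[\mathfrak l(0)-\mathfrak l(\frac13)]\le\frac29\E Q_\emptyset$.
\end{proof}

\begin{proposition}\label{low}
Theorem~\ref{main}(iii) holds.
\end{proposition}
\begin{proof}
Let $\eps$ be small and $L=\log(1/\eps)$. Put
\[
k=\lfloor\kappa_0\sqrt L\rfloor,\quad h=\frac T{k+1},\quad t_j=jh,\quad\tau=\frac{ch}{64},\quad\ell=\Bigl\lceil\frac{2\sqrt{eC_0}}\tau\Bigr\rceil,\quad D=\lceil3\log_2(1/\eps)\rceil.
\]
Then $\tau\le\frac1{16}$ and $\ell\le Ck$. We fix $\kappa_0>0$ so small that $4^{-\ell k}\ge\sqrt\eps$. We work in dimension $1+(k+1)D\le L^2$; larger dimensions are obtained by adding inactive coordinates. Write $x=(x^0,x^1,\dots,x^{k+1})\in\R\times(\R^D)^{k+1}$.

\emph{The forward equation.}
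Fix a nonzero $\beta\in C_c^\infty((0,\frac12))$ with $|\beta'|\le1$, and let
\[
dX^0_t=dt,\qquad dX^j_t=chD^{-1/2}\beta\bigl((X^0_t-t_{j-1})/h\bigr)\,dW^j_t\quad(1\le j\le k+1).
\]
Then $\sigma$ is $c$-Lipschitz, and $X^j$ moves only in the first half of $[t_{j-1},t_j]$. The $X^j_T$ are independent with law $N(0,s_0^2\,\mathrm{Id})$, where $s_0^2=c^2h^3D^{-1}\int\beta^2$.

\emph{The terminal condition.}
Fix an even smooth $\rho_0\colon\R\to[0,1]$ that is $0$ on $[-\frac12,\frac12]$ and $1$ outside $[-1,1]$. Let
\[
\rho(z)=\prod_{i=1}^D\rho_0(2Dz_i/s_0),\qquad R_j(x)=\prod_{i=1}^j\rho(x^i),\qquad v_j(x)=(\operatorname{sgn}x^1,\dots,\operatorname{sgn}x^j).
\]
A union bound gives $\bar\rho:=\E\rho(X^j_T)\ge\frac12$. The vector $\operatorname{sgn}X^j_T$ is uniform on $\{-1,1\}^D$ and independent of $\rho(X^j_T)$. Label the tree as in Setting~\ref{tree}, independently of $W$, and let
\[
g(x)=R_{k+1}(x)\,\theta_{v_{k+1}(x)}.
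\]
This function is smooth, and one evaluation of it reveals at most one leaf label.

Define amplitudes $a_j=\varsigma\bar\rho\,(\bar\rho\tau\ell4^{-\ell})^{k-j}\in(0,1]$ for $0\le j\le k$. By the choice of $\ell$,
\begin{equation}\label{amp}
a_0\ge\tfrac12\varsigma\,(eC_016^{-\ell})^{k/2}\ge\tfrac12\varsigma\sqrt\eps.
\end{equation}
We can therefore choose $\varsigma\in(0,1]$ with $a_0=24\eps$.

\emph{The driver.}
Fix a smooth nonincreasing $\Lambda$ with $\Lambda=1$ on $(-\infty,-\frac12]$, $\Lambda=0$ on $[0,\infty)$, and $|\Lambda'|\le4$. For $1\le j\le k$ and $\theta\in\mathcal K$ put $\Lambda_j(t)=\Lambda((t-t_j)/h)$ and
\begin{gather*}
y_{j,\theta}(x)=a_jR_j(x)\bigl(\theta+\tau\Lambda_j(x^0)\phi(\theta)\bigr),\\
f(x,y)=-\tau\sum_{j=1}^k\Lambda_j'(x^0)\min\Bigl\{1,\ \min_{\theta\in\mathcal K}\bigl[a_jR_j(x)\phi(\theta)+16|y-y_{j,\theta}(x)|\bigr]\Bigr\}.
\end{gather*}
At most one summand is nonzero, so $f$ is Lipschitz in $y$ with constant $64\tau/h=c$. The outer minimum lies in $[-\frac13,1]$. The Lipschitz constant of $f$ in $x$ and the first two derivatives of $g$ and $\sigma$ are thus bounded by a fixed power of $L$. So the data lie in $\mathcal L(d,b)$, and $\mu,\sigma,g$ are $b$-smooth. Only $g$ depends on the labels.

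Since $\phi$ is $8$-Lipschitz and $\tau\le\frac1{16}$, we have $a_jR_j|\phi(\theta)-\phi(\vartheta)|\le16|y_{j,\theta}-y_{j,\vartheta}|$ for $\theta,\vartheta\in\mathcal K$. So at $y=y_{j,\theta}(x)$ the inner minimum equals $a_jR_j(x)\phi(\theta)$. Consequently $t\mapsto y_{j,\theta}(X_t)$ solves $\dot y=-f(X_t,y)$ on $[t_j-\frac h2,t_j]$.

\emph{The solution.}
Let $E_j=\|Y_{t_j}-a_jR_j(X_T)\theta_{v_j(X_T)}\|_2$, where the norm includes the random labels. On $[t_k,T]$ the driver vanishes. So $Y_{t_k}$ is $\bar\rho R_k(X_T)$ times the average label of the $2^D$ children of $v_k(X_T)$, and $E_k\le2^{-D/2}$.

Let $1\le j\le k$. On $[t_j-\frac h2,t_j]$ there is no noise, so by \eqref{fix} the process $Y$ also solves $\dot y=-f(X_t,y)$. Therefore $Y_{t_j-h/2}$ is within $e^{ch}E_j$ in $L^2$ of $a_jR_j(X_T)(\theta+\tau\phi(\theta))$, where $\theta=\theta_{v_j(X_T)}$. On $[t_{j-1},t_j-\frac h2]$ the driver vanishes, so $Y_{t_{j-1}}$ is obtained by integrating out $X^j_T$. This integration turns the last expression into
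\[
a_j\bar\rho R_{j-1}(X_T)\,2^{-D}\sum_{w'=v_{j-1}(X_T)}\bigl(\theta_w+\tau\phi(\theta_w)\bigr).
\]
Given the label of the parent, the summands are independent and bounded by $1$, and \eqref{mom} gives their mean. Hence $E_{j-1}\le e^{ch}E_j+2^{-D/2}$, and
\[
\|Y_0-24\eps\,\theta_\emptyset\|_2=E_0\le(k+1)e^{cT}2^{-D/2}\le\eps.
\]

\emph{The test.}
Suppose that an algorithm evaluates $g$ at most $n$ times and satisfies $\|\mathcal Y_0-Y_0\|_2\le\eps$ for every labelling. Then $\mathcal Y_0$ is within $2\eps$ in $L^2$ of $0$ if $\theta_\emptyset=0$, and of $8\eps$ if $\theta_\emptyset=\frac13$. By Chebyshev's inequality, the two probabilities of $\{\mathcal Y_0>4\eps\}$ differ by at least $\frac12$. Apply Pinsker's inequality to the joint law of the transcript, $W$, and the internal random numbers. Conditionally on the latter two, Lemma~\ref{info} applies. With \eqref{amp} we get
\[
\tfrac12\le(C_016^{-\ell})^k\varsigma^2n\le4a_0^2e^{-k}n=2304\,\eps^2e^{-k}n.
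\]
For small $\eps$ this gives $n\ge\eps^{-2}\exp(\frac12\kappa_0\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the upper bounds we may assume $p\ge16$. By Lemma~\ref{red} and Theorem~\ref{smooth}, on $\mathcal S(d,b)$ we reach error $\lesssim\sqrt{J2^{-J}}$ at cost $\lesssim2^J$. By Lemma~\ref{red} and Theorem~\ref{lip}, on $\mathcal L(d,b)$ we reach error $\lesssim e^{C\sqrt J}2^{-J/2}$ at cost $\lesssim e^{C\sqrt J}2^J$. In each case take the least $J$ for which the error bound is at most $\eps$. Then $J\le C\log(b/\eps)$, and $2^J\lesssim J\eps^{-2}$ or $2^J\lesssim e^{C\sqrt J}\eps^{-2}$, respectively. This proves the upper bounds in (i) and (ii). Part (iii) is Proposition~\ref{low}.

The lower bound in (i) is the classical one for Brownian paths \cite{Rit}; we recall the argument. Take $\mu=0$, $\sigma=\mathrm{Id}$, $f=0$, and $g(x)=x_1$, so that $Y=W^1$. Let an algorithm evaluate $W$ at most $n$ times. Reveal $W$ on the uniform grid with $2n$ cells for free. At least $n$ cells have no evaluation point in their interior. Given all observations, the bridges of $W^1$ on these cells are independent, and their midpoints have variance $T/(8n)$. Among intervals of a given length, a normal law gives the most mass to the one centered at its mean. So the error is at least the $L^2$-norm of the largest modulus of $n$ independent $N(0,T/(8n))$ variables. This is of order $\sqrt{\log(n+1)/n}$, which forces $n\ge\kappa\eps^{-2}\log(1/\eps)$.
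\end{proof}

\end{document}
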